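# Affine Grassmannians of higher local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a smooth affine group over an algebraically closed field. We prove that $G((x_1))\cdots((x_d))/G[[x_1,\dots,x_d]]$ is an ind-scheme for every $d$. For reductive $G$, it is a union of schemes that are affine over projective schemes. If $G$ is not solvable, we also show that the quotient is no longer representable once some, but not all, of the variables are inverted in the denominator. For $d=2$, this settles the question of Maffei, Melani and Vezzosi on the representability of their five two-dimensional affine Grassmannians.

## Introduction

Recall why the affine Grassmannian $GL_n((s))/GL_n[[s]]$ is an ind-scheme. If $g$ and $g^{-1}$ have poles of order at most $b$, then
$$s^{b}R[[s]]^n\subset g\,R[[s]]^n\subset s^{-b}R[[s]]^n ,$$
so the coset of $g$ is a point of a finite-dimensional Grassmannian.

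On a surface, Laurent series are replaced by the two-dimensional local field $k((x))((y))$ of a flag, and there are several natural subrings to divide by. Maffei, Melani and Vezzosi [MMV], continuing [HMV], consider the following functors of a $k$-algebra $R$.

| | numerator | denominator |
|---|---|---|
| $\mathrm{Gr}^{\rm big}_G$ | $G(R((x))((y)))$ | $G(R[[x,y]])$ |
| $\mathrm{Gr}^{J}_G$ | $G(R((x))[[y]])$ | $G(R[[x,y]])$ |
| $\mathrm{Gr}^{L}_G$ | $G(R((x))((y)))$ | $G(R[[x]]((y)))$ |
| ${}^L\mathrm{Gr}_G$ | $G(R((x))((y)))$ | $G(R((x))[[y]])$ |
| $\mathrm{Gr}^{(2)}_G$ | $G(R((x))((y)))$ | $G(R[[x]]+yR((x))[[y]])$ |

The fourth appears in the work of Frenkel and Zhu [FZ]. The fifth was proposed by Raskin as a possible setting for a two-dimensional geometric Satake equivalence. It is proved in [MMV] that all five are ind-schemes when $G$ is solvable, and the reductive case is left open. Ivanov [Iv] has since shown that the result does not extend to reductive groups for ${}^L\mathrm{Gr}_G$. To our knowledge, the other four cases have remained open.

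In this paper we decide all of them, and we work in any number of variables. Put
$$F_R=R((x_1))\cdots((x_d)),\qquad A_R=R[[x_1,\dots,x_d]].$$
For $I\subset\{1,\dots,d\}$, let $F^I_R\subset F_R$ consist of the series in which only the $x_i$ with $i\in I$ may have negative exponents. Thus $F_R^\emptyset=A_R$.

**Theorem A** (Theorem 3.1.1). *For every $G$, $d$ and $I$, the functor $R\mapsto G(F^I_R)/G(A_R)$ is an ind-scheme. It is a filtered union of quasi-compact separated schemes with ample line bundles. If $G$ is reductive, each of these schemes is affine over a projective $k$-scheme.*

The argument with lattices does not apply when $d\ge 2$. The modules $gA_R^n$ and $A_R^n$ are not commensurable, and no monomial need clear the denominators of $g$.

Our idea is to compare the quotient with the ordinary affine Grassmannian. We truncate $g$ to a Laurent polynomial and restrict it to a monomial curve $x_i=s^{w_i}$. Truncation is not multiplicative. However, the truncation and the weights can be chosen so that the errors vanish in $s$ to an order exceeding all the poles. The resulting lattice then depends only on the coset of $g$.

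Replacing the curve by an infinitesimal thickening lets us normalize $g$, locally on the ordinary Grassmannian, modulo any given congruence subgroup. A sufficiently deep congruence subgroup is handled separately by successive approximation. That step is in the spirit of Drinfeld's description of loop spaces of smooth affine schemes [Dr, §6].

The other quotients behave in the opposite way.

**Theorem B** (Theorem 4.1.1). *Suppose that $G$ is connected and not solvable, and let $\emptyset\ne J\subsetneq I$. Then neither $R\mapsto G(F^I_R)/G(F^J_R)$ nor its fppf sheafification is an ind-algebraic space. For $d\ge2$, the same holds for the quotient of $G(F_R)$ by the points of $G$ over the rank $d$ valuation ring.*

The obstruction is already visible in the vectors $(t^r,t+\epsilon)$. For each value of $\epsilon$, the two entries have a common zero of order at most one at $t=0$. Yet the ideal they generate in $k[\epsilon][[t]]$ contains no power of $t$ below $t^r$. Such degenerations are familiar from the theory of quasi-maps and semi-infinite flags [FM].

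Summing up the case of surfaces, we have the following statement.

**Theorem C** (Corollary 4.4.1). *Let $G$ be connected. Then $\mathrm{Gr}^{\rm big}_G$ and $\mathrm{Gr}^J_G$ are always ind-schemes. Each of $\mathrm{Gr}^L_G$, ${}^L\mathrm{Gr}_G$ and $\mathrm{Gr}^{(2)}_G$ is an ind-scheme if and only if $G$ is solvable.*

We make no claim about the quotients with $J\neq\emptyset$ for solvable $G$ and $d\ge3$.

**Outline.** The first section collects preliminaries on bounded loops, slices and the usual affine Grassmannian. The second proves representability for $GL_n$. The third passes to arbitrary groups and shows that no sheafification is needed. The last section proves Theorems B and C.

### Notation and conventions

**0.1.** The field $k$ is algebraically closed, of any characteristic. Functors are defined on commutative $k$-algebras. A quotient is taken pointwise unless a sheafification is mentioned.

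**0.2.** An *ind-scheme* is a filtered colimit of schemes along closed immersions, with no countability assumption, as in [MMV]. Ind-algebraic spaces are defined in the same way. Both are fppf sheaves.

**0.3.** We order $\mathbb Z^d$ lexicographically, the last coordinate being the most significant, and we identify $\gamma\in \mathbb Z^d$ with the monomial $x^\gamma$. Then $F_R$ is the ring of series $\sum a_\gamma x^\gamma$ with well-ordered support (compare [GO]). For a submonoid $\Sigma\subset\mathbb Z^d$, let $F^\Sigma_R$ be the subring of series supported in $\Sigma$. We write
$$\mathcal LG(R)=G(F_R),\qquad \mathcal L^+G(R)=G(A_R).$$

**0.4.** The group $G$ is smooth, affine and connected. Connectedness is harmless: $F_R^\Sigma$ has the same idempotents as $R$, so replacing a group by its identity component changes none of our quotients.

## 1. Bounded loops and slices

In this section, we exhaust $\mathcal LGL_n$ by affine schemes, fix some terminology for free actions, and recall two facts about the case $d=1$.

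### 1.1. Bounded loops

The sum of two well-ordered subsets of $\mathbb Z^d$ is well-ordered, and each of its elements has only finitely many decompositions as such a sum.

**Definition 1.1.1.** A *bound* is a well-ordered subset $W\subset\mathbb Z^d$ with $W+\mathbb N^d=W$. We let $Z_W(R)$ be the set of $g\in GL_n(F_R)$ such that the entries of $g$ and $g^{-1}$ are supported in $W$.

Put $H=\mathcal L^+GL_n$. For a tuple $\mathbf m=(m_1,\dots,m_d)$ of positive integers, put
$$H_{\mathbf m}(R)=\ker\bigl(GL_n(A_R)\to GL_n(A_R/(x_1^{m_1},\dots,x_d^{m_d}))\bigr).$$
The reduction map has a functorial set-theoretic section, given by lifting to truncated polynomials.

**Lemma 1.1.2.** *Each $Z_W$ is an affine scheme stable under right multiplication by $H$. The inclusions among the $Z_W$ are closed immersions, and $\mathcal LGL_n$ is their filtered union.*

*Proof.* Use the coefficients of $g$ and $g^{-1}$ as coordinates. Each coefficient of the equation $gg^{-1}=1$ is a polynomial in them. Stability follows from $W+\mathbb N^d=W$. Finally, every well-ordered set $W$ lies in the bound $W+\mathbb N^d$. ∎

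### 1.2. Slices

**Definition 1.2.1.** Let a group functor $K$ act on the right on a functor $Z$. A *$K$-slice* is a subfunctor $S\subset Z$ such that, for every $R$ and every $z\in Z(R)$, there is exactly one $h\in K(R)$ with $zh\in S(R)$.

Equivalently, $S\times K\to Z$ is an isomorphism. A slice determines a $K$-equivariant morphism $\phi\colon Z\to K$ with $S=\phi^{-1}(1)$. In particular, if $Z$ and $K$ are affine schemes, then $S$ is a closed subscheme of $Z$.

**Lemma 1.2.2.** *Let $K_1\subset K$ be a subgroup functor and $S_1\subset Z$ a $K_1$-slice. Let $S_2\subset Z$ be a subfunctor such that, for every $z\in Z(R)$, the set $\{h\in K(R):zh\in S_2(R)\}$ is a single coset $h_0K_1(R)$. Then $S_1\cap S_2$ is a $K$-slice.*

*Proof.* Exactly one element of $h_0K_1(R)$ moves $z$ into $S_1$. ∎

### 1.3. Recollection on the affine Grassmannian

**Theorem 1.3.1** (see [Z, §1.1]). *Let $Q_b(R)$ be the set of finitely generated projective $R[[s]]$-modules $\Lambda$ with $s^bR[[s]]^n\subset\Lambda\subset s^{-b}R[[s]]^n$. Then $Q_b$ is a projective scheme, and $\Lambda$ is free Zariski locally on $R$.*

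**Theorem 1.3.2** ([Č, Theorem 3.4] for reductive $G$, [MMV, Corollary 1.3] in general). *The presheaf $R\mapsto G(R((t)))/G(R[[t]])$ is an fppf sheaf.*

**Corollary 1.3.3.** *A $G$-torsor $E$ over $R$ with $E(F_R)\neq\emptyset$ is trivial.*

*Proof.* By induction on $d$, it suffices to treat $F_R=R((t))$. Let $e\in E(R((t)))$. Choose an étale cover $R\to R'$ and a point $e'\in E(R')$, and write $e'=eg$ with $g\in G(R'((t)))$.

The two pullbacks of $g$ to $R'\otimes_RR'$ differ on the right by a constant loop. By Theorem 1.3.2, $g=g_0h$ with $g_0\in G(R((t)))$ and $h\in G(R'[[t]])$. So $eg_0=e'h^{-1}$ is a point of the affine scheme $E$ with values in $R((t))\cap R'[[t]]=R[[t]]$. Now set $t=0$. ∎

## 2. The big Grassmannian of $GL_n$

In this section, we fix a bound $W$ and construct the quotient of $Z_W$ by $H$. We first find a global slice for a congruence subgroup, and then local slices for the remaining finite-dimensional group.

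### 2.1. A slice for a congruence subgroup

**Proposition 2.1.1.** *There is a tuple $\mathbf m$ such that $Z_W$ has an $H_{\mathbf m}$-slice.*

*Proof.* We use induction on $d$. For $d=0$, the congruence subgroup is trivial.

Let $d\geq1$ and write $t=x_1$. Primes will denote the objects attached to the variables $x_2,\dots,x_d$. The projection $W'\subset\mathbb Z^{d-1}$ of $W$ is a bound. Put $P=Z_{W'}$. Then
$$Z_W(R)\subset P(R((t))),\qquad H(R)=H'(R[[t]]).$$
By induction, there are a tuple $\mathbf m'=(m_2,\dots,m_d)$ and an equivariant morphism $\phi\colon P\to H'_{\mathbf m'}$. Let $\mathfrak a=(x_2^{m_2},\dots,x_d^{m_d})$, and let $B$ be the finite-dimensional algebra $M_n(k[x_2,\dots,x_d]/\mathfrak a)$. Denote reduction $H'\to B^\times$ by $h\mapsto\bar h$.

*Step 1. The group $K_1(R)=H'_{\mathbf m'}(R[[t]])$ has a slice in $Z_W$.*

Let $\mathrm{pr}$ delete all terms with negative $t$-exponent. Given $1+\nu\in H'_{\mathbf m'}(R((t)))$, we look for $1+\eta\in K_1(R)$ with $\mathrm{pr}((1+\nu)(1+\eta))=1$. This is the equation
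$$\eta=-\mathrm{pr}\bigl(\nu(1+\eta)\bigr).$$
Since $\nu$ has entries in $\mathfrak a$, the right side is a contraction of $M_n(\mathfrak aA_R)$ for the $(x_2,\dots,x_d)$-adic topology. So there is exactly one solution. Hence $S_1=\{z:\mathrm{pr}(\phi(z))=1\}$ is a $K_1$-slice.

*Step 2. A formula for $\bar h$.*

For $p,q\in P$, let $\delta_0(p,q)\in B$ be the sum of the terms of $p^{-1}q$ with exponents in $\prod_{i\ge2}[0,m_i)$. This is a morphism $P\times P\to B$, and $\delta_0(p,ph)=\bar h$ for $h\in H'$.

The morphism $r(p)=p\,\phi(p)^{-1}$ is $H'_{\mathbf m'}$-invariant, and $r(ph)=r(p)\cdot\phi(p)h\phi(ph)^{-1}$. Expand $\delta_0\circ(r\times r)$ as a finite sum of tensors. We obtain $H'_{\mathbf m'}$-invariant functions $a_i\in\mathcal O(P)$ and $b_i\in\mathcal O(P)\otimes B$ such that
$$\sum_i a_i(p)\,b_i(ph)=\bar h\qquad(p\in P,\ h\in H').\tag{1}$$

By invariance, $a_i(ph)$ and $b_i(ph)$ are regular functions of $(p,\bar h)\in P\times B^\times$. So they are finite sums of products of a function of $p$ and a function of $\bar h$.

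A regular function on $P$ is a polynomial in finitely many coefficients. Its values on $Z_W(R)\subset P(R((t)))$ therefore have poles in $t$ of bounded order, independently of $R$. It follows that there is an integer $\ell\ge0$ such that, for all $z\in Z_W(R)$ and $h_1,h_2\in H(R)$,
$$\bar h_1\equiv\bar h_2 \bmod t^j\ \Longrightarrow\ a_i(zh_1)\equiv a_i(zh_2),\quad b_i(zh_1)\equiv b_i(zh_2)\ \bmod t^{j-\ell}.\tag{2}$$

*Step 3. The slice.*

Put $m_1=2\ell+1$ and $\mathbf m=(m_1,\mathbf m')$. Reduction identifies $H_{\mathbf m}(R)/K_1(R)$ with $1+t^{m_1}(B\otimes R[[t]])$.

Let $\tilde a_i(z)$ be the sum of the terms of degree at most $\ell$ in $a_i(z)\in R((t))$. By (2), $\tilde a_i$ is $H_{\mathbf m}$-invariant. Define
$$\Phi(z)=\sum_i\tilde a_i(z)\,b_i(z)\in B\otimes R((t)),$$
and let $S_2\subset Z_W$ be the subfunctor on which $\Phi$ has no terms of degree $\ge m_1$.

Let $h\in H_{\mathbf m}(R)$ with $\bar h=1+\eta$. Formula (1) gives
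$$\Phi(zh)=1+\eta+E(\eta),\qquad E(\eta)=\sum_i\bigl(\tilde a_i(z)-a_i(z)\bigr)\,b_i(zh).$$
Here $\tilde a_i(z)-a_i(z)\in t^{\ell+1}R[[t]]$. By (2), a congruence $\eta_1\equiv\eta_2 \bmod t^j$ implies $E(\eta_1)\equiv E(\eta_2)\bmod t^{j+1}$.

The condition $zh\in S_2(R)$ says that $-\eta$ is the part of $E(\eta)$ in degrees $\ge m_1$. By the contraction principle, it holds for exactly one $\eta\in t^{m_1}(B\otimes R[[t]])$. Lemma 1.2.2 shows that $S_1\cap S_2$ is an $H_{\mathbf m}$-slice. ∎

### 2.2. Restriction to a thickened monomial curve

Fix a tuple $\mathbf m$. Put
$$C=k[c_1,\dots,c_d]/(c_1^{m_1},\dots,c_d^{m_d}),\qquad \mu=m_1+\dots+m_d,\qquad \kappa=2d+2\mu+1,$$
and write $C_R=C\otimes R$. From now on, $\bar h\in GL_n(C_R)$ denotes the reduction of $h\in H(R)$ under $x_i\mapsto c_i$.

Choose positive integers $N_d,N_{d-1},\dots,N_1$, in this order, such that for $\gamma\in W$
$$\gamma_j<\kappa N_j\ \text{ for all } j>i\quad\Longrightarrow\quad\gamma_i\ge-N_i .\tag{3}$$
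This is possible. Once $N_d,\dots,N_{i+1}$ are chosen, the hypothesis leaves finitely many values of $(\gamma_{i+1},\dots,\gamma_d)$. For each of them, $\gamma_i$ is bounded below because $W$ is well-ordered.

By (3), the set
$$T=\{\gamma\in W:\gamma_i<\kappa N_i\text{ for all }i\}$$
lies in the finite box $\prod_i[-N_i,\kappa N_i)$. For a series $f$, let $f_T$ be the sum of its terms with exponents in $T$.

Put $N=N_1\cdots N_d$, $w_i=N/N_i$ and $w(\gamma)=\sum w_i\gamma_i$. Consider the ring homomorphism
$$\rho\colon A_R[(x_1\cdots x_d)^{-1}]\to C_R((s)),\qquad x_i\mapsto c_i+s^{w_i},$$
extended to power series by continuity. Since $c_i^{m_i}=0$ and $w_i\le N$, the binomial expansion gives
$$\rho(x^\gamma)\in s^{\,w(\gamma)-\mu N}C[[s]]\qquad(\gamma\in\mathbb Z^d).\tag{4}$$

For $g\in Z_W(R)$, define $g^\flat=\rho(g_T)$. Put $b=(d+\mu)N$.

**Lemma 2.2.1.** *Let $g\in Z_W(R)$ and $h\in H(R)$.*

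*(a) The matrix $g^\flat$ is invertible over $C_R((s))$. Both $g^\flat$ and its inverse lie in $s^{-b}M_n(C_R[[s]])$.*

*(b) The matrix $(g^\flat)^{-1}(gh)^\flat$ lies in $GL_n(C_R[[s]])$, and its value at $s=0$ is $\bar h$.*

*Proof.* (a) We have $w(\gamma)\ge-dN$ for $\gamma\in T$. By (4), $g^\flat$ and $(g^{-1})^\flat$ lie in $s^{-b}M_n(C_R[[s]])$.

Suppose that $\nu_i<(\kappa-1)N_i$ for all $i$, and that $\nu=\gamma+\gamma'$ with $\gamma,\gamma'\in W$. We claim that $\gamma,\gamma'\in T$. Indeed, assume that $\gamma_j,\gamma_j'<\kappa N_j$ for all $j>i$. Then $\gamma_i,\gamma'_i\ge-N_i$ by (3), so $\gamma_i,\gamma_i'<\kappa N_i$. The claim follows by descending induction on $i$.

Thus $g_T\,(g^{-1})_T$ and $gg^{-1}=1$ have the same coefficient at every such $\nu$. Any $\nu$ in the support of $g_T\,(g^{-1})_T-1$ therefore lies in $T+T$ and satisfies $\nu_i\ge(\kappa-1)N_i$ for some $i$. Hence
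$$w(\nu)\ge(\kappa-1)N-2(d-1)N\ge(\kappa-2d)N .$$
Since $\kappa-2d-\mu>0$, estimate (4) gives $g^\flat\,(g^{-1})^\flat\in1+sM_n(C_R[[s]])$. This proves (a).

(b) If $\gamma\in W$ and $\gamma+\mathbb N^d$ meets $T$, then $\gamma\in T$. So $(gh)_T=(g_Th)_T$, and $(gh)_T-g_Th$ is supported in $(T+\mathbb N^d)\setminus T$.

An element $\nu$ of this set has $\nu_j\geq-N_j$ for all $j$ and $\nu_i\ge\kappa N_i$ for some $i$. Thus $w(\nu)\ge(\kappa-d)N$. By (4) and (a),
$$(g^\flat)^{-1}(gh)^\flat-\rho(h)\in s^{(\kappa-d-\mu)N-b}M_n(C_R[[s]])=s^{N}M_n(C_R[[s]]).$$
Finally, $\rho(h)$ lies in $GL_n(C_R[[s]])$ and has value $\bar h$ at $s=0$. ∎

By the lemma, the lattice
$$\Lambda(g)=g^\flat\,C_R[[s]]^n\in Q_b(C_R)$$
depends only on the coset $gH(R)$. Setting $c_1=\dots=c_d=0$, we get an $H$-invariant morphism
$$\pi\colon Z_W\to Q_b .$$

**Proposition 2.2.2.** *Let $\mathcal U\subset Q_b$ be an affine open subset over which the universal lattice is free. Then there is a morphism $\psi$ from $\pi^{-1}(\mathcal U)$ to the functor $R\mapsto GL_n(C_R)$ such that $\psi(gh)=\psi(g)\bar h$ for all $h\in H$.*

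*Proof.* Let $\sigma\in GL_n(\mathcal O(\mathcal U)((s)))$ be a basis of the universal lattice, and let $g\in\pi^{-1}(\mathcal U)(R)$. The scheme $\operatorname{Spec}C_R$ is a nilpotent thickening of $\operatorname{Spec}R$, so $\Lambda(g)\in\mathcal U(C_R)$.

Pulling back $\sigma$ along $\Lambda(g)$ gives a basis $\sigma_g\in GL_n(C_R((s)))$ of $\Lambda(g)$, and $\sigma_{gh}=\sigma_g$. Thus $\sigma_g^{-1}g^\flat\in GL_n(C_R[[s]])$. Define $\psi(g)$ to be its value at $s=0$. Equivariance is Lemma 2.2.1(b). ∎

### 2.3. Representability

**Theorem 2.3.1.** *The Zariski sheaf quotient $Y_W=Z_W/H$ is a scheme, affine over a projective $k$-scheme. The Zariski sheafification $Y$ of $\mathcal LGL_n/H$ is the ind-scheme $\operatorname{colim}_WY_W$.*

*Proof.* Choose $\mathbf m$ as in Proposition 2.1.1, with slice $S$, and apply section 2.2 to this $\mathbf m$. Cover $Q_b$ by open sets $\mathcal U$ as in Proposition 2.2.2. Each $\pi^{-1}(\mathcal U)$ is affine, since $Z_W$ is affine and $Q_b$ is separated.

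By Lemma 1.2.2, $S_{\mathcal U}=S\cap\psi^{-1}(1)$ is an $H$-slice in $\pi^{-1}(\mathcal U)$. In particular, it is an affine scheme. The preimage of $\mathcal U$ under $Y_W\to Q_b$ is therefore represented by $S_{\mathcal U}$. So $Y_W$ is a scheme, affine over $Q_b$.

Let $W_0\subset W$ be a smaller bound. In the chart $S_{\mathcal U}$, the subfunctor $Y_{W_0}$ is the closed subscheme $Z_{W_0}\cap S_{\mathcal U}$. Hence the transition maps are closed immersions. Lemma 1.1.2 finishes the proof. ∎

## 3. The main theorem: arbitrary groups

### 3.1. Statement

**Theorem 3.1.1.** *Let $\Sigma\subset\mathbb Z^d$ be a submonoid containing $\mathbb N^d$. The functor $R\mapsto G(F^\Sigma_R)/G(A_R)$ is an ind-scheme. It is a filtered union, along closed immersions, of quasi-compact separated schemes with ample line bundles. If $G$ is reductive, these schemes are affine over projective $k$-schemes.*

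We split the proof into two steps. The first adapts the standard reduction to $GL_n$ from the case $d=1$; see [Z, §1.2] and [PR, §1].

### 3.2. The sheaf quotient

Choose an embedding $G\subset GL_n$ such that $X=GL_n/G$ is quasi-affine. If $G$ is reductive, any embedding will do, and $X$ is affine.

In general, Chevalley's theorem presents $G\subset GL_{n-1}$ as the stabilizer of a line in a representation. Then $G$ embeds in $GL_{n-1}\times\mathbb G_m$ as the stabilizer of a vector, so the quotient is quasi-affine. Since $GL_n/(GL_{n-1}\times\mathbb G_m)$ is affine, $GL_n/G$ is quasi-affine too.

**Proposition 3.2.1.** *The étale sheafification $Y_G$ of $\mathcal LG/\mathcal L^+G$ is a subfunctor of $Y$. Each map $Y_G\cap Y_W\to Y_W$ is a quasi-compact immersion, and it is closed if $G$ is reductive.*

*Proof.* Embed $X$ as an open subscheme of an affine scheme $\bar X$ of finite type, with $\bar X=X$ in the reductive case. For $g\in GL_n(F_R)$, consider the condition
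$$g^{-1}G\in X(A_R)\subset X(F_R).\tag{5}$$
It depends only on $gH(R)$.

Membership in $\bar X(A_R)$ is a closed condition on $\operatorname{Spec}R$: the coefficients outside $\mathbb N^d$ must vanish. A point of $\bar X(A_R)$ lies in $X(A_R)$ exactly when its value at the origin lies in $X(R)$. This is a quasi-compact open condition. So (5) defines a subfunctor of $Y$ with the stated properties, as one checks on the charts $S_{\mathcal U}$.

It remains to identify this subfunctor with $Y_G$. The map $\mathcal LG/\mathcal L^+G\to Y$ is injective, because $G(F_R)\cap GL_n(A_R)=G(A_R)$. Its image satisfies (5).

Conversely, let $g$ satisfy (5). The map $GL_n\to X$ is smooth and surjective. After an étale cover $R\to R'$, the value of $g^{-1}G$ at the origin lifts to $GL_n(R')$. By formal smoothness, $g^{-1}G$ itself lifts to some $h\in GL_n(A_{R'})$. Then $gh\in G(F_{R'})$. ∎

### 3.3. The presheaf quotient

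**Proposition 3.3.1.** *The map $G(F_R)\to Y_G(R)$ is surjective for every $R$.*

*Proof.* The lifts of a point of $Y_G(R)$ to $\mathcal LG$ form an étale $\mathcal L^+G$-torsor $\mathcal T$ over $R$. Evaluation at the origin turns it into a $G$-torsor $E$.

We first observe that $\mathcal T$ is induced from $E$ along the constant loops $G\to\mathcal L^+G$. Consider the isomorphisms between these two $\mathcal L^+G$-torsors that induce the identity of $E$. They form the limit of a tower of torsors under vector bundles, namely twists of $\operatorname{Lie}G\otimes(x)^j/(x)^{j+1}$, where $(x)=(x_1,\dots,x_d)$. Such a tower has a section over an affine scheme.

We thus have a $G$-equivariant map $\theta\colon E\to\mathcal T$. For an étale cover $R\to R'$ and $e\in E(R')$, the point $e\,\theta(e)^{-1}\in E(F_{R'})$ does not depend on $e$. The functor $R\mapsto F_R$ satisfies étale descent, coefficient by coefficient, and $E$ is affine. So this point descends to $E(F_R)$.

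By Corollary 1.3.3, $E$ is trivial. Hence so is $\mathcal T$. ∎

*Proof of Theorem 3.1.1.* By the two propositions, $\mathcal LG/\mathcal L^+G$ is the union of the schemes $Y_G\cap Y_W$. Each of them is quasi-affine over a projective scheme, so it is quasi-compact, separated, and has an ample line bundle. For reductive $G$, it is affine over that projective scheme.

The condition that $g$ and $g^{-1}$ be supported in $\Sigma$ is closed. It is $\mathcal L^+G$-invariant because $\Sigma\supset\mathbb N^d$. So it cuts out the required quotient as a closed sub-ind-scheme. ∎

## 4. The remaining quotients

In this section, $G$ is not solvable. We construct a sequence of one-parameter families of cosets. All their $k$-points come from one affine scheme, but the families have no local representatives with uniformly bounded poles.

### 4.1. Statement

**Theorem 4.1.1.** *Let $\Sigma\subset\Sigma'\subset\mathbb Z^d$ be submonoids. Suppose that there are distinct variables $s,t\in\{x_1,\dots,x_d\}$ such that:*

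1. *$s^{\pm1},t^{\pm1}\in\Sigma'$;*
2. *$st^j\in\Sigma$ for all $j\in\mathbb Z$;*
3. *no monomial in $\Sigma$ has negative $s$-exponent.*

*Then neither $R\mapsto G(F^{\Sigma'}_R)/G(F^\Sigma_R)$ nor its fppf sheafification is an ind-algebraic space.*

This contains Theorem B. For $\emptyset\neq J\subsetneq I$, take $t=x_i$ with $i\in J$ and $s=x_j$ with $j\in I\setminus J$. For the valuation ring, where $\Sigma=\{\gamma\ge0\}$ and $\Sigma'=\mathbb Z^d$, take $t=x_1$ and $s=x_d$.

### 4.2. A degenerating family

There are a nontrivial cocharacter $\lambda$ of $G$ and an element $\omega\in G(k)$ with $\omega\lambda\omega^{-1}=\lambda^{-1}$. To find them, lift a coroot and its reflection from the maximal reductive quotient of $G$.

Let $M$ be the centralizer of $\lambda$. Let $U^\pm$ be the subgroup of elements $v$ such that $\lambda(z)^{\pm1}v\lambda(z)^{\mp1}\to1$ as $z\to0$. By [CGP, Proposition 2.1.8], $U^-MU^+$ is open in $G$. So is its translate $\omega U^-MU^+=U^+\omega MU^+$. Since $G$ is connected, the two sets meet, and we can write
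$$u=u_1\,\omega m\,u_2,\qquad u\in U^-(k),\quad u_1,u_2\in U^+(k),\quad m\in M(k).$$

The maps $u(z)=\lambda(z)^{-1}u\lambda(z)$ and $u_i(z)=\lambda(z)u_i\lambda(z)^{-1}$ extend to $\mathbb A^1$. Conjugating the last identity by $\lambda(z)^{-1}$ gives
$$u(z)=u_1(z^{-1})\;\omega m\;\lambda(z)^2\;u_2(z^{-1}).\tag{6}$$

For $r\ge1$, define
$$g_r=u\bigl((t+\epsilon)t^{-r}\bigr)\,\lambda(t)^{2r},\qquad f_r=g_r\,\lambda(s)^{-1}\in G(F^{\Sigma'}_{k[\epsilon]}).$$

Let $\Omega$ be the disjoint union of two copies of the affine scheme $R\mapsto G(R[[t]])$. Map them to $G(F^{\Sigma'})$ by $h\mapsto h\,\lambda(s)^{-1}$ and $h\mapsto h\,\lambda(t)^2\lambda(s)^{-1}$.

**Lemma 4.2.1.** *For every $r$ and every value $\epsilon\in k$, the class of $f_r$ modulo $G(F^\Sigma_k)$ lies in the image of $\Omega(k)$.*

*Proof.* Put $z=(t+\epsilon)t^{-r}$, so that $z^{-1}\in k[[t]]$. By (6),
$$g_r=u_1(z^{-1})\,\omega m\,\lambda(t+\epsilon)^2\cdot\tilde u,\qquad\tilde u\in U^+(k((t))).$$
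The factor $\lambda(t+\epsilon)^2$ lies in $G(k[[t]])$ if $\epsilon\ne0$, and equals $\lambda(t)^2$ if $\epsilon=0$.

It remains to move $\tilde u$ past $\lambda(s)^{-1}$. The element $\lambda(s)\tilde u\lambda(s)^{-1}$ is a point of $G$ over $k+s\,k((t))[s]$. This ring lies in $F^\Sigma_k$ by hypothesis 2. ∎

Next we fix a representation. The weights of $\lambda$ on any representation of $G$ are symmetric about $0$, because of $\omega$. Taking a suitable exterior power of a faithful representation, we get a representation $V$ whose highest $\lambda$-weight $a$ is positive and has a one-dimensional weight space $ke$.

Write $ue=\sum_{j=0}^{2a}e_j$, with $e_j$ of weight $a-j$. Then $e_0=e$. Also $e_{2a}\neq0$, because $ue=u_1\omega me$ and $\omega e$ has weight $-a$. We have $u(z)e=\sum z^je_j$, and therefore
$$v_r:=g_re=\sum_{j=0}^{2a}(t+\epsilon)^j\,t^{r(2a-j)}\,e_j .\tag{7}$$

### 4.3. Bounded representatives

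**Lemma 4.3.1.** *For every well-ordered $W\subset\mathbb Z^d$, there is an integer $r$ with the following property. Let $R$ be a flat $k[\epsilon]$-algebra with $R/\epsilon R\ne0$, and let $g\in f_r\,G(F^\Sigma_R)$. Then the matrices of $g$ and $g^{-1}$ on $V$ cannot both be supported in $W$.*

*Proof.* Choose $\ell\ge0$ such that $t^j\in W+W$ implies $j\ge-\ell$. Choose $r$ with $2ar>\ell$. Suppose that $g=f_rh$, with $h\in G(F^\Sigma_R)$, and that $g^{\pm1}$ are supported in $W$.

Write $[\,\cdot\,]_0$ for the part of a series with $s$-exponent zero. By hypothesis 3, $h_0=[h]_0$ is invertible, with inverse $[h^{-1}]_0$. Let $e^*$ be the covector with $e^*(e)=1$ that kills the other weight spaces. Then $s^a\lambda(s)^{-1}\equiv e\otimes e^*\bmod s$, and $g_r$ does not involve $s$. Hence
$$[s^ag]_0=v_r\otimes e^*h_0,\qquad[s^{-a}g^{-1}]_0\,v_r=[h^{-1}e]_0=h_0^{-1}e .$$
It follows that
$$[s^ag]_0\,[s^{-a}g^{-1}]_0=v_r\otimes\xi$$
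for a covector $\xi$ with $\xi(v_r)=1$. This product is supported in $W+W$.

Now discard all monomials that are not powers of $t$. This operation is $R[t^{\pm1}]$-linear. We obtain $\xi_0\in V^*\otimes R((t))$ such that
$$\xi_0(v_r)=1,\qquad v_r\otimes\xi_0\in t^{-\ell}\operatorname{End}(V)\otimes R[[t]].$$

The component of $v_r$ of weight $-a$ is $(t+\epsilon)^{2a}e_{2a}$, and $\epsilon$ is a nonzerodivisor in $R$. Looking at the lowest term in $t$, we conclude that $t^\ell\xi_0\in V^*\otimes R[[t]]$. By (7),
$$t^\ell=(t^\ell\xi_0)(v_r)\in(t^{2ar},\,t+\epsilon)\,R[[t]].$$

Apply the homomorphism $R[[t]]\to R/\epsilon^{2ar}R$ given by $t\mapsto-\epsilon$. We get $\epsilon^\ell\in\epsilon^{2ar}R$. Since $2ar>\ell$ and $\epsilon$ is a nonzerodivisor, $\epsilon$ is a unit. This contradicts $R/\epsilon R\neq0$. ∎

*Proof of Theorem 4.1.1.* An ind-algebraic space is an fppf sheaf, so it suffices to treat the sheafification $\mathcal Y$. Suppose that $\mathcal Y$ is an ind-algebraic space.

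Since $\Omega$ is affine, the map $\Omega\to\mathcal Y$ factors through a closed subfunctor $\mathcal Y_1$ that is an algebraic space. By Lemma 4.2.1, the preimage of $\mathcal Y_1$ under $f_r\colon\mathbb A^1\to\mathcal Y$ is a closed subscheme containing all $k$-points. So every $f_r$ factors through $\mathcal Y_1$.

Choose an étale map $\operatorname{Spec}D\to\mathcal Y_1$ whose image contains the quasi-compact image of $\Omega$. After replacing $D$ by an fppf cover, this map is flat and is given by an element $g\in G(F^{\Sigma'}_D)$. Let $W$ be a well-ordered set supporting the matrices of $g^{\pm1}$ on $V$. Let $r$ be as in Lemma 4.3.1.

The fibre product of $\operatorname{Spec}D$ and $f_r\colon\mathbb A^1\to\mathcal Y_1$ is flat over $\mathbb A^1$. Its fibre over $\epsilon=0$ is nonempty, by Lemma 4.2.1. Take an affine étale chart meeting that fibre, and then a suitable fppf cover of the chart.

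We obtain a flat $k[\epsilon]$-algebra $R$ with $R/\epsilon R\neq0$ and a map $D\to R$ under which $g$ lands in $f_r\,G(F^\Sigma_R)$. This contradicts Lemma 4.3.1. ∎

### 4.4. The case of surfaces

We now allow $G$ to be solvable again.

**Corollary 4.4.1.** *The functors $\mathrm{Gr}^{\rm big}_G$ and $\mathrm{Gr}^J_G$ are ind-schemes. Each of $\mathrm{Gr}^L_G$, ${}^L\mathrm{Gr}_G$ and $\mathrm{Gr}^{(2)}_G$ is an ind-scheme if and only if $G$ is solvable. The same statements hold for the fppf sheafifications.*

*Proof.* The first claim is Theorem 3.1.1 with $d=2$. For solvable $G$, the second claim is [MMV, Theorem A]. For non-solvable $G$, apply Theorem 4.1.1, with $(s,t)=(x,y)$ for $\mathrm{Gr}^L_G$ and $(s,t)=(y,x)$ for the other two. ∎

**Remark 4.4.2.** Consider a smooth quasi-projective surface, a smooth divisor on it and a point of that divisor. By [MMV, Theorem C], the sheafifications of $\mathrm{Gr}^{\rm big}_G$, $\mathrm{Gr}^J_G$, ${}^L\mathrm{Gr}_G$ and $\mathrm{Gr}^{(2)}_G$ are moduli spaces of $G$-bundles with trivializations attached to this flag. Corollary 4.4.1 therefore also decides the representability of these four moduli spaces.

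## References

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge University Press, 2015.

[Č] K. Česnavičius, *The affine Grassmannian as a presheaf quotient*, arXiv:2401.04314.

[Dr] V. Drinfeld, *Infinite-dimensional vector bundles in algebraic geometry: an introduction*, in: The Unity of Mathematics, Birkhäuser, 2006.

[FM] M. Finkelberg, I. Mirković, *Semi-infinite flags I. Case of global curve $\mathbb P^1$*, in: Differential Topology, Infinite-Dimensional Lie Algebras, and Applications, AMS, 1999.

[FZ] E. Frenkel, X. Zhu, *Gerbal representations of double loop groups*, Int. Math. Res. Not., 2012.

[GO] S. Gorchinskiy, D. Osipov, *A higher-dimensional Contou-Carrère symbol: local theory*, arXiv:1505.03829.

[HMV] B. Hennion, V. Melani, G. Vezzosi, *A flag version of Beilinson-Drinfeld Grassmannian for surfaces*, arXiv:2210.04798.

[Iv] A. B. Ivanov, *Perfect loops of proper schemes*, arXiv:2611.12719.

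[MMV] A. Maffei, V. Melani, G. Vezzosi, *Two dimensional versions of the affine Grassmannian and their geometric description*, arXiv:2503.16353.

[PR] G. Pappas, M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008).

[Z] X. Zhu, *An introduction to affine Grassmannians and the geometric Satake equivalence*, arXiv:1603.05593.
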